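\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bT}{\mathbf{T}}
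\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\ty}[1]{\mathsf{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Characters and 2-generated Sylow 3-subgroups]{Characters and
2-generated Sylow 3-subgroups of almost simple groups: a shorter proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ketchum proved that a Sylow $3$-subgroup of an almost simple group has
Frattini quotient of order $9$ exactly when a certain Galois automorphism
fixes six or nine height zero characters of the principal $3$-block. We give
a shorter proof. For groups of Lie type in non-defining characteristic, a
congruence for Deligne--Lusztig multiplicities lets us read both conditions
from one reflection module over $\FF_3$. This replaces the classification of
blocks and the separate study of each family.
\end{abstract}
\maketitle

\section{Introduction}

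Brauer's Problem 12 asks what the character table of a finite group reveals
about its Sylow subgroups. For small primes, the number of generators is tied
to the Galois action on the principal block. Rizo, Schaeffer Fry and Vallejo
\cite{RSV20} detected cyclic Sylow $2$- and $3$-subgroups in this way. With
Navarro \cite{NRSV21}, they did the same for $2$-generated Sylow
$2$-subgroups, and proposed a criterion for the prime $3$ which would follow
from the Alperin--McKay--Navarro conjecture. Its analogue without Galois
action was proved in \cite{GRSV25}. Building on that paper, Ketchum
\cite{Ket25} obtained the criterion for almost simple groups, and this was
used in \cite{KMRS26} to prove one direction for all finite groups.

Let $\sigma$ be the automorphism of $\mathbb{Q}^{\mathrm{ab}}$ that acts
trivially on roots of unity of order prime to $3$ and as $\xi\mapsto\xi^4$ on
those of $3$-power order. We give a new proof of Ketchum's theorem.

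\begin{thmA}
Let $S\le A\le\Aut(S)$, where $S$ is a non-abelian finite simple group and
$3$ divides $|A|$, and let $P\in\Syl_3(A)$. Then $|P:\Phi(P)|=9$ if and only
if $\sigma$ fixes exactly $6$ or $9$ irreducible characters of height zero in
the principal $3$-block of $A$.
\end{thmA}

Most of \cite{Ket25} concerns groups of Lie type in characteristic $p\ne3$.
Three observations shorten this part.
\begin{enumerate}
\item After twisting the Frobenius map by the Chevalley involution, every
such group behaves as if $p\equiv1\pmod 3$. One torus $T$, with relative Weyl
group $W$, then describes the Sylow $3$-subgroups of all the groups $A$.
\item Whether a $\sigma$-fixed character has height zero and lies in the
principal block is decided by its multiplicities modulo $3$ in a few
Deligne--Lusztig characters (Lemma \ref{key}). These are indexed by the fixed
points of a Sylow $3$-subgroup of $W$ on $\Irr(T/T^3)$. The same fixed points
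count generators of $P$.
\item The one non-unipotent character needed in most lower bounds exists
because Gelfand--Graev characters are projective (Lemma \ref{onemore}). It
does not have to be constructed.
\end{enumerate}
We therefore do without Weir's description of Sylow subgroups, the
Fong--Srinivasan classification of blocks, the character counts for blocks of
classical and exceptional groups, the main theorem of \cite{RSV20}, and the
analysis of groups of Lie type in \cite{GRSV25}. No result of \cite{Ket25} is
used. We do use the classification of finite simple groups and standard
Deligne--Lusztig theory. The sporadic groups and the Tits group remain a
finite check, which we take from the literature, and five small groups are
read from the Atlas.

Several ideas come from earlier work. Lower bounds are obtained by counting
orbits of characters of $S$, unipotent ones first, as in \cite{GRSV25,Ket25}.
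Lemma \ref{key} is close to Malle's description of characters of
$\ell'$-degree \cite{Mal07}, and its proof adapts the descent to centralizers
in \cite[\S5]{BMM93} and \cite[Chapter 21]{CE04}. The Tits group is used to
control automorphisms as in \cite{MS16}. In characteristic $3$ we use
Maslowski's labelling of semisimple characters \cite{Mas10}.

Section 2 contains general lemmas and treats the sporadic and alternating
groups. Section 3 determines when $P$ is $2$-generated for $S$ of Lie type,
and Section 4 counts characters for these groups.

\section{Preliminaries and first cases}

\noindent\textbf{Notation.} All blocks are $3$-blocks. We write $\X(G)$ for
the set of $\sigma$-fixed irreducible characters of $3'$-degree in the
principal block $B_0(G)$, and put $\kappa(G)=|\X(G)|$. The number of all
irreducible characters of $3'$-degree is $m(G)$. For a $3$-group $P$, define
$d(P)$ by $|P:\Phi(P)|=3^{d(P)}$. A Sylow $3$-subgroup of $H$ is written
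$H_3$, and $H=H_3\times H_{3'}$ if $H$ is abelian. Note that $\sigma$
preserves $\Irr(B_0(G))$ and has $3$-power order on every cyclotomic field.

\begin{lemma}\label{clifford}
Let $N\trianglelefteq G$, and let $\nu$ be the number of $G$-invariant
members of $\X(N)$.
\begin{enumerate}
\item[(a)] If $3\nmid|G:N|$ and $\chi\in\Irr(G)$ lies over
$\theta\in\Irr(N)$, then $\chi$ is $\sigma$-fixed if and only if $\theta$ is.
\item[(b)] If $3\nmid|G:N|$ and $G=NC_G(N_3)$, then restriction is a
bijection $\X(G)\to\X(N)$.
\item[(c)] If $|G:N|=2$, then $\kappa(G)\le(\kappa(N)+3\nu)/2$.
\item[(d)] If $G/N$ is a cyclic $3$-group, then $\kappa(G)\le3\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is \cite[Lemma 3.5]{MMSV26}. Part (b) is the Alperin--Dade theorem
\cite{Alp76,Dad77}, since restriction commutes with $\sigma$. In (c), every
member of $\X(G)$ lies over a member of $\X(N)$, so
$\kappa(G)\le2\nu+(\kappa(N)-\nu)/2$. In (d), every member of $\X(G)$
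restricts to an invariant member of $\X(N)$. By Gallagher's theorem, two with
the same restriction differ by a $\sigma$-fixed linear character of $G/N$,
and there are at most three of those.
\end{proof}

The next lemma is known; see \cite[Section 2]{KMRS26}, which builds on
\cite[Theorem B]{GRSV25} and on work of Landrock and Murai.

\begin{lemma}\label{up}
Let $N\trianglelefteq G$ be perfect, let $P\in\Syl_3(G)$, and let
$\theta\in\X(N)$ be $P$-invariant. The number of members of $\X(G)$ over
$\theta$ is positive, and it is divisible by $3$ if $|G:N|$ is.
\end{lemma}

\begin{proof}
The character $\theta$ has a unique extension to $NP$ of determinantal order
prime to $3$ \cite[Corollary 6.2]{Nav18}. This extension is $\sigma$-fixed by
uniqueness, and it lies in $B_0(NP)$, the only block covering $B_0(N)$. By
Lemma \ref{clifford}(b) it extends to some $\eta\in\X(NPC_G(P))$. By Brauer's
third main theorem and \cite[Corollary 6.4]{Nav98}, the $B_0(G)$-part of
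$\eta^G$ has $3'$-degree. Being $\sigma$-fixed, it has a constituent in
$\X(G)$.

Let $\sum a_gg$ be the principal block idempotent of $G$, and let $\Psi$ be
the $B_0(G)$-part of $\theta^G$. If $3$ divides $|G:N|$, then it divides
$\Psi(1)=|G:N|\sum_{g\in N}a_g\theta(g)$. Hence it divides
$|G:G_\theta|\theta(1)\Psi(1)=\sum\chi(1)^2$, where $\chi$ runs over the
characters of $B_0(G)$ above $\theta$. Modulo $3$, this sum counts the $\chi$
of $3'$-degree, and so also those among them that are $\sigma$-fixed.
\end{proof}

From now on $S$, $A$ and $P$ are as in Theorem A. Let $\omega(A)$ be the
number of $A$-orbits on $\X(S)$ that contain a $P$-invariant character. Lemma
\ref{up} gives
\begin{equation}\label{orbits}
\kappa(A)\ge\omega(A),\qquad\text{and}\qquad
\kappa(A)\ge3\,\omega(A)\ \text{ if $3$ divides $|A:S|$.}
\end{equation}
With $N=1$, it also shows that $3$ divides $\kappa(A)$. So Theorem A follows
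from the inequalities
\begin{equation}\label{goal}
\kappa(A)\le3\ \text{ if }d(P)=1,\quad\
4\le\kappa(A)\le9\ \text{ if }d(P)=2,\quad\
\kappa(A)\ge10\ \text{ if }d(P)\ge3.
\end{equation}
To compute $d(P)$ we use that, for $3$-groups $K$ and $H$,
\begin{equation}\label{semi}
d(K\rtimes H)=d(H)+d(K/[K,H]),
\end{equation}
as one sees by abelianizing. The last term is positive if $K\ne1$.

\begin{proposition}\label{small}
Theorem A holds if $S$ is a Suzuki group, a sporadic group, the Tits group, or
one of $\PSL_3(3)$, $\PSU_3(3)$, $\ty G_2(3)$, $\PSL_4(3)$, $\PSU_4(3)$.
\end{proposition}

\begin{proof}
If $S$ is a Suzuki group, then $3\nmid|S|$ and $A/S$ is cyclic, so $d(P)=1$
and $\kappa(A)=\kappa(A/S)=3$. In the other cases $A/S$ is a $2$-group. All
irreducible characters of $S$ are $\sigma$-fixed, except for three of degree
$1920$ when $S=J_3$ (see \cite{Atlas} and \cite[Lemmas 4.1, 4.2]{MMSV26}). By
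Lemma \ref{clifford}(a), $\sigma$ fixes every irreducible character of $A$ of
$3'$-degree.

Let $S$ be sporadic or the Tits group. The property just noted implies that
$P'=\Phi(P)$ \cite[Theorem B]{NT19}; compare the tables in \cite{Wil98}. So
the claim is that $|P:P'|=9$ exactly when $B_0(A)$ has $6$ or $9$ characters
of height zero. This was checked by computer in
\cite[Proposition 3.4]{GRSV25}.

For the last five groups $C_A(P)\le P$ \cite[Corollary 3.1.4]{GLS98}, so
$B_0(A)$ is the only block of maximal defect and $\kappa(A)=m(A)$. For
$\PSL_3(3)$ and $\PSU_3(3)$, the group $P$ is extraspecial of order $27$ and
$m(A)=9$ \cite{Atlas}. For the other three, Chevalley's commutator relations
give $d(P)=3$. The $3'$-degrees of $S$, with multiplicities as subscripts, are
\[
\begin{array}{ll}
\ty G_2(3):&1,\ 14,\ 64_2,\ 91_3,\ 104,\ 182_2,\ 448_2,\ 728_2,\ 832;\\
\PSL_4(3):&1,\ 26_2,\ 52,\ 65_2,\ 260_3,\ 416_4,\ 640_4,\ 1040;\\
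\PSU_4(3):&1,\ 35_2,\ 140,\ 280_4,\ 560,\ 640_2,\ 896.
\end{array}
\]
Each row has at least twelve characters and at least seven degrees, three of
which occur only once. Thus $m(A)\ge12$ if $A=S$, $m(A)\ge7+3$ if $|A:S|=2$,
and $m(A)\ge m(A/S)+6\ge10$ if $|A:S|\ge4$.
\end{proof}

Let $n=\sum a_i3^i$ be the $3$-adic expansion of $n$, and let $\pi(c,a)$ be
$1$, $c$, $c(c+3)/2$ for $a=0,1,2$ respectively. Writing $\ty B_n$ for the
Weyl group of that type, we have
\begin{equation}\label{mac}
m(\Sym_n)=\prod_{i\ge0}\pi(3^i,a_i),\quad
m(\ty B_n)=\prod_{i\ge0}\pi(2\cdot3^i,a_i),\quad
\kappa(\Sym_n)=\prod_{i\ge1}\pi(3^i,a_i).
\end{equation}
See \cite{Mac73} and \cite[Corollary 11.8]{Ols93}; the characters of $\Sym_n$
are rational.

\begin{proposition}\label{alt}
Theorem A holds if $S=\Alt_n$ with $n\ge6$.
\end{proposition}

\begin{proof}
Here $P$ is a direct product of iterated wreath products of $C_3$, so
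$d(P)=\sum ia_i$ by \eqref{semi}. Also $\kappa(\Alt_n)\ge\kappa(\Sym_n)/2$. If
$n\ge12$, then $d(P)\ge3$ and $\kappa(\Sym_n)\ge27$, so \eqref{goal} holds.

If $n\le11$, then $d(P)=2$ and $\kappa(\Sym_n)=9$. This gives
$\kappa(A)\ge4$ for $n\ne6$. For $n=6$ use \eqref{orbits} and the degrees
$1,5,8,10$ in $\X(S)$. If $n\le8$, then $|P|=9$, and a $3$-block of defect two
has at most nine irreducible characters \cite{BF59}. If $A=\Alt_n$ with
$9\le n\le11$, then a $9$-cycle $x$ has centralizer of order $9$. Since
$\chi(x)$ is a non-zero element of $\ZZ[e^{2\pi i/3}]$ for each
$\chi\in\X(A)$, column orthogonality gives $\kappa(A)\le9$.
\end{proof}

\section{Generation of Sylow $3$-subgroups in groups of Lie type}

\noindent\textbf{The setting.} Let $\bG$ be a simple, simply connected
algebraic group in characteristic $p$, with maximal torus $\bT$, Weyl group
$W_0$, simple roots $\Delta$ and root elements $x_\alpha(t)$. Let $F_p$ be the
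standard Frobenius map and $\Gamma$ the group of graph automorphisms. The
Chevalley involution $\iota\colon x_{\pm\alpha}(t)\mapsto x_{\mp\alpha}(-t)$
($\alpha\in\Delta$) inverts $\bT$ and commutes with $F_p$ and $\Gamma$. Both
$F_p$ and $\iota$ centralize the Tits group
$V=\gen{x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1):\alpha\in\Delta}$, which maps
onto $W_0$ with kernel a $2$-group. Put
\[
\varphi=F_p\iota\ \text{ if }p\equiv2\pmod3,\qquad
\varphi=F_p\ \text{ otherwise.}
\]

As $\iota$ is an inner automorphism times a central element of $\Gamma$, we
have $\bG_{\rm ad}\rtimes(\gen{F_p}\times\Gamma)=
\bG_{\rm ad}\rtimes(\gen\varphi\times\Gamma)$. By Lang's theorem, $\varphi$
can therefore replace $F_p$ in the usual description of the finite groups and
their automorphisms \cite[\S\S2.2, 2.5]{GLS98}. Thus, apart from the Suzuki
and Ree groups,
\[
S=G/Z(G),\qquad G=\bG^F,\qquad F=\varphi^f\gamma\quad(\gamma\in\Gamma),
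\qquad q=p^f.
\]
Let $\tilde S=\bG_{\rm ad}^F$, and let $D$ be the group of automorphisms of
$S$ induced by $\gen\varphi\times\Gamma$ if $\gamma=1$, and by $\gen\varphi$
otherwise. Then $\Aut(S)=\tilde S\rtimes D$, except for $\ty B_2(2^f)$,
$\ty F_4(2^f)$ and $\ty G_2(3^f)$. For those, $\tilde SD$ has index $2$, and
the other coset contains the exceptional endomorphism $\psi$ with
$\psi^2=F_p$.

For the Ree groups, $f>1$ is odd and $F$ is the $f$th power of a square root
of $\varphi$. For ${}^2\ty G_2(q)$ the square root is $\psi$. For
${}^2\ty F_4(q)$ it is $w\psi$, where $w$ has order $4$ in the dihedral group
$V^\psi$, so that $w^2$ induces $\iota$. In both cases $\tilde S=S$,
$D=\gen\varphi$ and $\Aut(S)=S\rtimes D$.

\medskip
Suppose first that $p=3$. Then $3\nmid|\tilde S:S|$, so after conjugating $A$
we have $P=U\rtimes E$, where $U$ is the standard Sylow $3$-subgroup of $S$
and $E\le D$. Put $l=|\Delta|$ and
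$\bar U=(\overline{\FF}_3^{\,\Delta})^F$, where $F_3$ cubes the coordinates
and $\Gamma$ permutes them. For ${}^2\ty G_2(q)$ put $l=1$ and $\bar U=\FF_q$
instead. By the normal basis theorem, $E$ permutes an $\FF_3$-basis of
$\bar U$, which has $lf$ elements. Let $n$ be the number of orbits.

We say that $E$ \emph{involves triality} if $S={}^3\ty D_4(q)$ and $E\ne1$, or
if $S=\ty D_4(q)$ and $E\not\le\gen\varphi$. In that case $n\ge2f_0$, where
$f_0$ is the $3'$-part of $f$. Otherwise all orbits are regular and
$n=lf/|E|\ge lf_0$.

\begin{proposition}\label{sylowdef}
Let $p=3$ and $S\ne\ty G_2(3)$. Then $d(P)=d(E)+n\ge2$. Equality holds exactly
when $E=1$ and $lf=2$, or when $l=1$ and $|E|=f$.
\end{proposition}

\begin{proof}
We have $U/U'\cong\bar U$ as $E$-modules, by \cite{How74} and, for the Ree
groups, \cite{War66}. Apply \eqref{semi}, noting that $lf\ge2$ because $S$ is
simple.
\end{proof}

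The second family includes $\PSL_2(27)\rtimes C_3$, where
$P\cong C_3\wr C_3$. This family is missing from
\cite[Proposition 3.1]{Ket25}, but we shall see that Theorem A holds for it.

\medskip
Now suppose that $p\ne3$. By the choice of $\varphi$,
\begin{equation}\label{phi}
\varphi\text{ centralizes $V$ and acts on $\bT$ as }t\mapsto t^{\pm p},
\text{ where }\pm p\equiv1\pmod3.
\end{equation}
Let $\tilde T$ be the torus of $\tilde S$ corresponding to $\bT$, and put
\[
T=\bT^F,\qquad W=W_0^F,\qquad\Lambda=\Irr(T/T^3),\qquad
r=\dim_{\FF_3}\Lambda.
\]
If $\gamma=1$, then $W=W_0$. If $\gamma$ has order $2$, then $W$ is
$\ty B_{\lceil l/2\rceil}$, $\ty B_{l-1}$ or $\ty F_4$ for $\bG$ of type
$\ty A_l$, $\ty D_l$ or $\ty E_6$ respectively (with $\ty B_1=\ty A_1$). If
$\gamma$ has order $3$, then $W=\ty G_2$. The number $|Z(G)|=|\tilde S:S|$ is
divisible by $3$ only for $W=\ty A_{3k-1}$ and $W=\ty E_6$.

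Let $Y$ be the coroot lattice. Since $T\cong Y/(F-1)Y$, it follows from
\eqref{phi} that $T/T^3\cong L/3L$, where $L=Y/(\gamma-1)Y$ is a lattice
affording the reflection representation of $W$. So $r$ is the rank of $W$, and
by Minkowski's lemma
\begin{equation}\label{faithful}
W\text{ acts faithfully on }\Lambda.
\end{equation}
For $W=\ty B_r$ or $\ty D_r$, the module $\Lambda$ is $\FF_3^r$ with signed
permutations. For $W=\ty A_3$ or $\ty A_4$, it is the zero-sum submodule of
$\FF_3^{r+1}$. (These modules are irreducible and self-dual, so the choice of
lattice does not matter.) For ${}^2\ty F_4(q)$ we have $T\cong C_{q+1}^2$, and
$W\cong\GL_2(3)$ acts naturally on $\Lambda$ \cite{Mal91}. So $r=2$ and
\eqref{faithful} holds there too.

The group $V^F$ maps onto $W$, so we may regard $W_3$ as a subgroup of $V^F$,
and hence of $S$. By the order formula, $\tilde T_3\rtimes W_3$ is a Sylow
$3$-subgroup of $\tilde S$ (see \cite[Theorem 4.10.2]{GLS98}). We have
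$D_3\le\gen\varphi$ unless $W=\ty D_4$. In that case $|W_3|=3$, and we choose
$W_3$ inside the centralizer of triality. Thus
$\tilde T_3\rtimes(W_3\times D_3)$ is a Sylow $3$-subgroup of $\Aut(S)$, and
after conjugating $A$ we may assume that $P$ is its intersection with $A$. If
$W=\ty A_2$, then \eqref{phi} also gives $\Out(S)=\Sym_3\times\gen\varphi$,
with $\tilde S/S=\Alt_3$.

\begin{proposition}\label{sylow}
Let $p\ne3$ and $E=PS/S$. If $r=1$ and $E=1$, then $d(P)=1$. We have $d(P)=2$
in the following cases:
\begin{enumerate}
\item[(a)] $r=1$ and $E\ne1$;
\item[(b)] $r\in\{2,3\}$ and $E=1$;
\item[(c)] $W=\ty A_2$, and $E$ is cyclic and not contained in $\gen\varphi$.
\end{enumerate}
In all other cases $d(P)\ge3$.
\end{proposition}

\begin{proof}
We have $P=K\rtimes W_3$ with $K=P\cap\tilde T_3D_3\ne1$. If $W_3$ is not
cyclic, then $r\ge4$, and $d(P)\ge3$ by \eqref{semi}. So let $W_3=\gen w$. The
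list of Weyl groups shows that $w^3=1$, and that $3\nmid|\tilde S:S|$ unless
$W=\ty A_2$.

Suppose $W\ne\ty A_2$. Then $P\cong T_3\rtimes(W_3\times E)$ with $E\le D_3$,
so
\[
d(P)=d(W_3)+d(E)+\dim C_\Lambda(W_3\times E).
\]
If $w=1$, then $r\le2$ and $E\le\gen\varphi$ centralizes $\Lambda$, so
$d(P)=d(E)+r$. If $w\ne1$ and $E\ne1$, then $d(P)\ge3$. If $w\ne1$ and $E=1$,
then $d(P)-1$ is the number of Jordan blocks of $w$ on $\Lambda$. There are at
least two if $r\ge4$. There is one if $r=2$, by \eqref{faithful}, and one if
$r=3$, since $w$ then permutes a basis cyclically.

Suppose $W=\ty A_2$. Then $\tilde T_3\cong\ZZ[\zeta]/(3^a)$ with $a\ge1$, where
$w$ acts as the primitive cube root of unity $\zeta$. The subgroup
$T_0=S\cap\tilde T_3$ is the non-zero ideal $(1-\zeta)$, so $d(T_0W_3)=2$. If
$1\ne E\le\gen\varphi$, then $P=T_0\rtimes(W_3\times E)$ and $d(P)\ge3$. If
$E$ is not cyclic, then $d(P)\ge3$ because $P/T_0\cong W_3\times E$. In case
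(c), $K=T_0\gen x$ with $x\in(\tilde T_3\setminus T_0)\gen\varphi$. Then
$[x,w]$ generates $T_0$ as a $W_3$-module, so $P=\gen{x,w}$ and $d(P)=2$.
\end{proof}

\section{Proof of Theorem A for groups of Lie type}

We keep the setting of Section 3, and begin with the defining characteristic.

\begin{proposition}\label{defchar}
Theorem A holds if $p=3$.
\end{proposition}

\begin{proof}
We omit the groups of Propositions \ref{small} and \ref{alt}. We also omit
$\PSp_4(3)\cong\PSU_4(2)$, which is treated below with $p=2$. This removes the
case $lf=2$.

The semisimple characters $\chi_s$ of $\tilde S$ are indexed, compatibly with
automorphisms, by the semisimple classes of the simply connected dual group
(see \cite[\S2.6]{GM20} and \cite[Proposition 7.2]{Tay18}). They have
$3'$-degree. They are $\sigma$-fixed, being rational combinations of
Deligne--Lusztig characters of tori of $3'$-order. The values of the
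fundamental characters identify the set of semisimple classes with $\bar U$
\cite[\S6]{Ste65}, so $E$ fixes exactly $3^n$ of the $\chi_s$. (For the Ree
groups, the $E$-stable classes are the $3^n$ semisimple classes of
${}^2\ty G_2(3^n)$.) As $3\nmid|\tilde S:S|$ and $C_S(U)\le U$, each of these
characters lies over a $P$-invariant member of $\X(S)$.

Suppose $d(P)=2$. By Proposition \ref{sylowdef}, $S$ is $\PSL_2(q)$ or
${}^2\ty G_2(q)$, we have $n=1$, and $A=M\rtimes E$ with
$M\in\{S,\tilde S\}$. The character tables (see \cite{War66} for the Ree
groups) show that all characters of $\tilde S$ of $3'$-degree are semisimple.
So exactly three are $E$-invariant. For $\PGL_2(q)$ these are the two linear
characters and the character that splits over $S$. Hence $\X(S)$ also has
exactly three $E$-invariant members. Now $6\le\kappa(A)\le9$ by \eqref{orbits}
and Lemma \ref{clifford}(d).

Suppose $d(P)\ge3$, so that $n\ge3$ if $E=1$, and $n\ge2$ otherwise. Consider
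the characters of $\tilde S$ above the $A$-orbit of a $P$-invariant character
of $S$. They form at most $|\Aut(S):\tilde S|_{3'}$ orbits under
multiplication by $\Irr(\tilde S/S)$. By Glauberman's lemma, each such orbit
has at most $|C_{\tilde S/S}(E)|$ members fixed by $E$. Therefore
\[
\omega(A)\ge3^n/c,\qquad\text{where }\
c=|\Aut(S):\tilde S|_{3'}\,|C_{\tilde S/S}(E)|.
\]
We have $c\le2f_0$, with two exceptions. In type $\ty A_l$ with $l\ge3$ we have
$c\le2f_0\gcd(l+1,q\mp1)$. In type $\ty D_l$, when $E$ does not involve
triality, we have $c\le8f_0$. Comparing with the values of $n$, we get:
\begin{itemize}
\item $c\le4n$ always, and $c\le8$ if $n=4$, so $\omega(A)>9$ if $n\ge4$;
\item if $n=3$, then $c\le2$ and $\omega(A)>9$, except in type $\ty A_3$,
where $c\le8$ and $\omega(A)>3$;
\item if $n=2$ and $l>1$, then $c\le2$ and $\omega(A)>3$.
\end{itemize}
In the exceptional case of type $\ty A_3$ we have $E\ne1$, since $\PSL_4(3)$
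and $\PSU_4(3)$ were omitted. If $n=2$ and $l=1$, then $S=\PSL_2(q)$ and $E$
centralizes $\SL_2(9)$. Take elements $s\in\SL_2(9)$ of orders $1,2,4,5$
modulo the centre. These orders are unchanged by automorphisms and by
$s\mapsto-s$, so $\omega(A)\ge4$. In every case \eqref{orbits} gives
$\kappa(A)\ge10$.
\end{proof}

For the rest of the paper $p\ne3$. By \cite[Theorems 9.9, 9.10]{Nav98}, $\X(S)$
consists of the members of $\X(G)$ that are trivial on $Z(G)$, and
$\X(S)=\X(G)$ if $3\nmid|Z(G)|$. For $\theta\in\Irr(T)$, let
$R_\theta=R_\bT^\bG(\theta)$ be the Deligne--Lusztig character, which depends
only on the $W$-orbit of $\theta$. We need three standard facts, in which
$\theta,\theta'\in\Lambda$.

\begin{enumerate}
\item[(F1)] \emph{If $\theta=1$ or $3\nmid|Z(G)|$, then
$R_\theta=\sum_{\eta\in\Irr(W_\theta)}\pm\eta(1)\chi_{\theta,\eta}$ with
distinct $\chi_{\theta,\eta}\in\Irr(G)$.}

Indeed, $\bT$ is the centralizer of a Sylow torus for the factor $q\mp1$
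divisible by $3$. So for $\theta=1$ this is \cite[Theorem 3.2]{BMM93}, which
applies to all connected reductive groups. Lusztig's Jordan decomposition
\cite[\S2.6]{GM20} reduces the other case to this one, because the $3$-element
$s$ dual to $\theta$ has $C(s)^F=C^\circ(s)^F$ when $3\nmid|Z(G)|$.

\item[(F2)] \emph{If $\theta\ne1$, then $R_\theta$ has no unipotent
constituent. If $W=W_0$, then $R_\theta$ and $R_{\theta'}$ have no common
constituent unless $\theta$ and $\theta'$ are $W$-conjugate}
\cite[Corollary 6.3]{DL76}.

\item[(F3)] \emph{Unipotent characters are trivial on $Z(G)$ and are
$\sigma$-fixed. Those of $3'$-degree are $\Aut(S)$-invariant, unless $S$ is
$\ty D_{2k}(q)$ with $k\ge3$, $\ty F_4(2^f)$ or $\ty B_2(2^f)$. In these cases
the orbits have length at most $2$. For $\ty B_2(2^f)$, exactly two of the six
unipotent characters are moved.}

The character fields have $2$-power degree over $\mathbb Q$
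\cite[\S4.5]{GM20}, and the action of $\Aut(S)$ is given in
\cite[Theorem 2.5]{Mal08}. The characters moved in $\ty D_4(q)$ have degrees
divisible by $q^4+q^2+1$, hence by $3$.
\end{enumerate}

Put $\Lambda_0=C_\Lambda(W_3)$. The following lemma is the main tool.

\begin{lemma}\label{key}
A $\sigma$-fixed character $\chi\in\Irr(G)$ lies in $\X(G)$ if and only if
\[
\sum_{\theta\in\Lambda_0}[\chi,R_\theta]\not\equiv0\pmod3.
\]
\end{lemma}

\begin{proof}
We first show that $C_\bG^\circ(T_3)=\bT$. Otherwise the Weyl group of this
reductive group has at least two $F$-conjugacy classes, since the sign is
constant on each class. It then has a non-trivial $F$-fixed element. This
element lies in $W$ and centralizes $T_3$, contrary to \eqref{faithful}.
Consequently $C_G(T_3)$ normalizes $\bT$, and \eqref{faithful} gives
$C_G(T_3)=T$.

Congruences are now taken modulo a maximal ideal above $3$ in the algebraic
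integers. Let $\bH$ be an $F$-stable connected reductive subgroup of $\bG$
containing $\bT$. Let $\chi^\bH={}^*R_\bT^\bH(\chi|_{\bH^F})$ be the
Deligne--Lusztig restriction, a generalized character of $T$. We claim that
\[
\chi^\bH(t)\equiv\chi(t)\qquad\text{for all }t\in T_{3'}.
\]
This is clear if $\bH=\bT$. Otherwise some $x\in T_3$ is not central in $\bH$,
and we put $\bC=C_\bH^\circ(x)$. By the character formula
\cite[Proposition 12.2]{DM91}, the value $\chi^\bH(xt)$ depends on $\bH$ only
through $C_\bH^\circ(xt)$, which equals $C_\bC^\circ(xt)$. Hence
\[
\chi^\bH(t)\equiv\chi^\bH(xt)=\chi^\bC(xt)\equiv\chi^\bC(t),
\]
and the claim follows by induction on $\dim\bH$.

Let $e_G$ and $e_T=|T_{3'}|^{-1}\sum_{t\in T_{3'}}t$ be the principal block
idempotents of $G$ and $T$. By Brauer's third main theorem, the part of $e_G$
supported on $C_G(T_3)=T$ is congruent to $e_T$. The rest of $e_G$ is a
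combination of sums over non-trivial $T_3$-conjugation orbits. So
$\chi(e_G)\equiv\chi(e_T)$, and the claim gives
\[
\chi(e_G)\equiv\chi^\bG(e_T)=\sum_{\theta\in\Irr(T/T_{3'})}[\chi,R_\theta]
\equiv\sum_{\theta\in\Lambda_0}[\chi,R_\theta].
\]
For the last step, the $3$-group $W_3\times\gen\sigma$ permutes
$\Irr(T/T_{3'})$ and preserves the multiplicities, and its set of fixed points
is $\Lambda_0$. Finally, $\chi(e_G)$ is $\chi(1)$ if $\chi$ lies in $B_0(G)$,
and is $0$ otherwise.
\end{proof}

\begin{lemma}\label{unip}
The set $\X(S)$ has exactly $m(W)$ unipotent members. They are $P$-invariant
and include the Steinberg character $\St$. The number $u$ of $\Aut(S)$-orbits
on them is as follows.
\[
\begin{array}{c|c|c|c|c|c}
W&\ty A_1&\ty A_2,\ \ty A_3&\ty B_2&
\ty G_2,\ \GL_2(3),\ \ty B_3,\ \ty A_4,\ \ty D_4&\text{all others}\\\hline
u&2&3&\ge4&6&\ge9
\end{array}
\]
\end{lemma}

\begin{proof}
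By Lemma \ref{key} and (F1)--(F3), the unipotent members are the
$\chi_{1,\eta}$ with $3\nmid\eta(1)$, and they are $P$-invariant. They include
$\St$ because $[\St,R_1]=\pm1$. In the first four columns $m(W)=2,3,5,6$. By
\eqref{mac}, $m(\Sym_n)\ge9$ for $n\ge6$ and $m(\ty B_4)=12$. Likewise
$m(\ty B_n)\ge18$ for $n\ge5$, and $m(\ty B_n)\ge36$ for even $n\ge8$. Also
$m(\ty D_n)\ge m(\ty B_n)/2$. For $W=\ty D_6,\ty F_4,\ty E_6,\ty E_7,\ty E_8$
we have $m(W)=18,18,9,18,54$. So in the last column $m(W)\ge9$, and
$m(W)\ge18$ whenever (F3) allows orbits of length $2$.
\end{proof}

\begin{lemma}\label{onemore}
Let $S\ne{}^2\ty F_4(q)$. If $|A:S|$ or $|\tilde S:S|$ is prime to $3$, then
$\X(S)$ has a $P$-invariant member that is not unipotent.
\end{lemma}

\begin{proof}
The Gelfand--Graev characters of $S$ are induced from the regular linear
characters of a Sylow $p$-subgroup. They are permuted transitively by
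$\tilde S$, and each contains $\St$ once and no other unipotent character
\cite[Chapter 14]{DM91}. By hypothesis, $P$ fixes one of them. Let $\Psi$ be
its $B_0(S)$-part. Since $p\ne3$, the character $\Psi$ is $\sigma$-fixed and
projective, so $3$ divides $\Psi(1)$. Thus $\Psi-\St$ is a character of
$3'$-degree fixed by the $3$-group $P\times\gen\sigma$. This group must fix an
irreducible constituent of $3'$-degree.
\end{proof}

We can now prove \eqref{goal}, starting with the lower bounds.

\begin{proposition}\label{lower}
Let $W\ne\ty A_2$. Then $\kappa(A)\ge4$ if $d(P)=2$, and $\kappa(A)\ge10$ if
$d(P)\ge3$.
\end{proposition}

\begin{proof}
By Lemmas \ref{unip} and \ref{onemore}, we have $\omega(A)\ge2$ always and
$\omega(A)\ge4$ if $r\ge2$. By \eqref{orbits} and Proposition \ref{sylow}, it
remains to show that $\omega(A)\ge10$ when $r\ge4$ and $3\nmid|A:S|$. The same
two lemmas give this unless $W$ is $\ty A_4$ or $\ty D_4$.

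In those cases $W=W_0$ and $3\nmid|Z(G)|$, and we need four non-unipotent
orbits. There are characters $\theta\in\Lambda_0$ with $W_\theta\cong\Sym_4$
and with $W_\theta\cong\Sym_3$. For $\ty A_4$ take $(1,1,1,1,-1)$ and
$(0,0,0,1,-1)$, and for $\ty D_4$ take $(0,0,0,1)$ and $(1,1,1,0)$. By (F1),
each such $R_\theta$ has two constituents of multiplicity $\pm1$ and one of
multiplicity $\pm2$. As $\sigma$ fixes $R_\theta$ and has $3$-power order, it
fixes all three. They lie in $\X(S)$ by Lemma \ref{key} and (F2), because
$|\theta^W\cap\Lambda_0|\equiv|W:W_\theta|\not\equiv0\pmod3$. Automorphisms
permute the $R_\theta$ and preserve both the norm $|W_\theta|$ and the
multiplicities. So we obtain at least four orbits.
\end{proof}

For the upper bounds we have $r\le3$. Put
\[
M=A\cap S\,\tilde T_{3'}\gen\varphi_{3'}\trianglelefteq A.
\]
By coprime action, $\tilde T_{3'}\le SC_{\tilde T_{3'}}(W_3)$. By \eqref{phi},
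$\gen\varphi_{3'}$ centralizes $P\cap S$. Hence $M=SC_M(P\cap S)$, and Lemma
\ref{clifford}(b) shows that
\begin{equation}\label{M}
\text{restriction is an $A$-equivariant bijection }\X(M)\to\X(S).
\end{equation}

\begin{proposition}\label{upper}
Let $W\ne\ty A_2$ and $d(P)\le2$. Then $\kappa(A)\le3^{d(P)}$.
\end{proposition}

\begin{proof}
By Lemma \ref{key} and (F1), every member of $\X(S)$ is some
$\chi_{\theta,\eta}$ with $\theta\in\Lambda_0$ and $3\nmid\eta(1)$. So
$\kappa(S)\le\sum m(W_\theta)$, summed over the $W$-orbits that meet
$\Lambda_0$. For $\ty A_1$ and $\ty B_2$ we have $\Lambda_0=\Lambda$. In the
other cases $|\Lambda_0|=3$ by the proof of Proposition \ref{sylow}, and the
two non-trivial elements are $W$-conjugate except for $\ty A_3$. This gives
the following table.
\[
\begin{array}{c|c|c}
W&W_\theta\text{ for the orbits with }\theta\ne1&\sum m(W_\theta)\\\hline
\ty A_1&1&2+1\\
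\ty B_2&C_2,\ C_2&5+2+2\\
\ty A_3&\Sym_3,\ \Sym_3&3+3+3\\
\ty G_2,\ \GL_2(3),\ \ty B_3&\Sym_3&6+3
\end{array}
\]

If $r=1$, then $\kappa(M)\le3$ and $A/M$ is a cyclic $3$-group, which is
trivial if $d(P)=1$. Lemma \ref{clifford}(d) finishes this case.

If $r>1$, then $3\nmid|A:S|$ and $\kappa(M)\le9$. We have $A=M$ unless
$W=\ty A_3$ or $S=\ty B_2(2^f)$, where $|A:M|$ may be $2$. Then $A\setminus M$
lies in $\tilde S\gen\varphi\iota$ or $\tilde S\gen\varphi\psi$ respectively,
and $\tilde S\gen\varphi$ fixes every $R_\theta$ with $\theta\in\Lambda$. In
both cases the two non-trivial orbits in the table are interchanged: $\iota$
inverts $\Lambda$, and $\psi$ interchanges the two classes of reflections of
$\ty B_2$. By (F2), only unipotent members of $\X(S)$ can be $A$-invariant, and
by (F3) there are three such members. Now \eqref{M} and Lemma
\ref{clifford}(c) give $\kappa(A)\le(9+9)/2$.
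\end{proof}

\begin{proposition}\label{A2}
Theorem A holds if $W=\ty A_2$.
\end{proposition}

\begin{proof}
Here $S$ is $\PSL_3(q)$ with $3\mid q-1$, or $\PSU_3(q)$ with $3\mid q+1$.
Besides its three unipotent characters, $S$ has exactly three irreducible
characters of $3'$-degree, and $\tilde S$ permutes them transitively
\cite{SF73}. By Lemmas \ref{unip} and \ref{onemore}, applied with $A=S$, all
six lie in $\X(S)$. The first factor of $\Out(S)=\Sym_3\times\gen\varphi$
induces the full symmetric group on the three non-unipotent ones. The second
factor commutes with it, and so fixes them. Let $E=PS/S$. We compare
$\kappa(A)$ with Proposition \ref{sylow} in three cases.

Suppose $E\le\gen\varphi$. Then $\omega(A)\ge4$, so $\kappa(A)\ge12$ if
$E\ne1$. If $E=1$, then either $A=M$, or $|A:M|=2$ and $A$ fixes exactly four
of the six characters. So $4\le\kappa(A)\le9$ by \eqref{M} and Lemma
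\ref{clifford}(c).

Suppose $E$ is not cyclic. Then $A/S$ has a quotient $C_3\times C_3$ or
$\Sym_3\times C_3$, which provides nine members of $\X(A)$. Lemma \ref{up}
provides a tenth above $\St$.

Suppose $E$ is cyclic and not contained in $\gen\varphi$. Then $\kappa(A)\ge9$
by \eqref{orbits}. The subgroup $N=MP$ has index at most $2$ in $A$ and fixes
exactly three members of $\X(M)$, so $\kappa(N)\le9$ by Lemma
\ref{clifford}(d). If $A\ne N$, then $A$ acts non-trivially on the cyclic group
$N/M\cong E$, and hence inverts it. So each of these three characters has at
most one $A$-invariant extension to $N$. Lemma \ref{clifford}(c) gives
$\kappa(A)\le9$.
\end{proof}

Recall that $\Alt_5\cong\PSL_2(4)$, $\ty B_2(2)'\cong\Alt_6$,
$\ty G_2(2)'\cong\PSU_3(3)$ and ${}^2\ty G_2(3)'\cong\PSL_2(8)$. By the
classification of finite simple groups, Propositions \ref{small}, \ref{alt},
\ref{defchar}, \ref{lower}, \ref{upper} and \ref{A2} therefore cover every $S$,
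and Theorem A is proved.

\begin{thebibliography}{MMSV26}

\bibitem[Alp76]{Alp76} {\sc J. L. Alperin}, Isomorphic blocks,
\emph{J. Algebra} \textbf{43} (1976), 694--698.

\bibitem[Atlas]{Atlas} {\sc J. H. Conway, R. T. Curtis, S. P. Norton,
R. A. Parker and R. A. Wilson}, \emph{Atlas of finite groups}, Oxford
University Press, 1985.

\bibitem[BF59]{BF59} {\sc R. Brauer and W. Feit}, On the number of irreducible
characters of finite groups in a given block, \emph{Proc. Nat. Acad. Sci.
U.S.A.} \textbf{45} (1959), 361--365.

\bibitem[BMM93]{BMM93} {\sc M. Brou\'e, G. Malle and J. Michel}, Generic blocks
of finite reductive groups, \emph{Ast\'erisque} \textbf{212} (1993), 7--92.

\bibitem[CE04]{CE04} {\sc M. Cabanes and M. Enguehard}, \emph{Representation
theory of finite reductive groups}, Cambridge University Press, 2004.

\bibitem[Dad77]{Dad77} {\sc E. C. Dade}, Remarks on isomorphic blocks,
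\emph{J. Algebra} \textbf{45} (1977), 254--258.

\bibitem[DL76]{DL76} {\sc P. Deligne and G. Lusztig}, Representations of
reductive groups over finite fields, \emph{Ann. of Math.} \textbf{103} (1976),
103--161.

\bibitem[DM91]{DM91} {\sc F. Digne and J. Michel}, \emph{Representations of
finite groups of Lie type}, Cambridge University Press, 1991.

\bibitem[GLS98]{GLS98} {\sc D. Gorenstein, R. Lyons and R. Solomon}, \emph{The
classification of the finite simple groups, Number 3}, American Mathematical
Society, 1998.

\bibitem[GM20]{GM20} {\sc M. Geck and G. Malle}, \emph{The character theory of
finite groups of Lie type: a guided tour}, Cambridge University Press, 2020.

\bibitem[GRSV25]{GRSV25} {\sc E. Giannelli, N. Rizo, A. A. Schaeffer Fry and
C. Vallejo}, Characters and Sylow $3$-subgroup abelianization,
\emph{J. Algebra} \textbf{667} (2025), 824--864.

\bibitem[How74]{How74} {\sc R. B. Howlett}, On the degrees of Steinberg
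characters of Chevalley groups, \emph{Math. Z.} \textbf{135} (1974), 125--135.

\bibitem[Ket25]{Ket25} {\sc E. Ketchum}, Characters and the generation of Sylow
$3$-subgroups for almost simple groups, arXiv:2509.02854.

\bibitem[KMRS26]{KMRS26} {\sc E. Ketchum, J. M. Mart\'inez, N. Rizo and
A. A. Schaeffer Fry}, Galois action on the principal block and generation of
Sylow $3$-subgroups, arXiv:2602.14366.

\bibitem[Mac73]{Mac73} {\sc I. G. Macdonald}, On the degrees of the irreducible
representations of finite Coxeter groups, \emph{J. London Math. Soc.} (2)
\textbf{6} (1973), 298--300.

\bibitem[Mal91]{Mal91} {\sc G. Malle}, The maximal subgroups of
${}^2F_4(q^2)$, \emph{J. Algebra} \textbf{139} (1991), 52--69.

\bibitem[Mal07]{Mal07} {\sc G. Malle}, Height $0$ characters of finite groups
of Lie type, \emph{Represent. Theory} \textbf{11} (2007), 192--220.

\bibitem[Mal08]{Mal08} {\sc G. Malle}, Extensions of unipotent characters and
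the inductive McKay condition, \emph{J. Algebra} \textbf{320} (2008),
2963--2980.

\bibitem[Mas10]{Mas10} {\sc J. Maslowski}, \emph{Equivariant character
bijections in groups of Lie type}, Dissertation, TU Kaiserslautern, 2010.

\bibitem[MMSV26]{MMSV26} {\sc A. Mar\'oti, J. M. Mart\'inez, A. A. Schaeffer
Fry and C. Vallejo}, On almost $p$-rational characters in principal blocks,
\emph{Publ. Mat.} \textbf{70} (2026), 55--78.

\bibitem[MS16]{MS16} {\sc G. Malle and B. Sp\"ath}, Characters of odd degree,
\emph{Ann. of Math.} \textbf{184} (2016), 869--908.

\bibitem[Nav98]{Nav98} {\sc G. Navarro}, \emph{Characters and blocks of finite
groups}, Cambridge University Press, 1998.

\bibitem[Nav18]{Nav18} {\sc G. Navarro}, \emph{Character theory and the McKay
conjecture}, Cambridge University Press, 2018.

\bibitem[NRSV21]{NRSV21} {\sc G. Navarro, N. Rizo, A. A. Schaeffer Fry and
C. Vallejo}, Characters and generation of Sylow $2$-subgroups,
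\emph{Represent. Theory} \textbf{25} (2021), 142--165.

\bibitem[NT19]{NT19} {\sc G. Navarro and P. H. Tiep}, Sylow subgroups,
exponents, and character values, \emph{Trans. Amer. Math. Soc.} \textbf{372}
(2019), 4263--4291.

\bibitem[Ols93]{Ols93} {\sc J. B. Olsson}, \emph{Combinatorics and
representations of finite groups}, Vorlesungen aus dem Fachbereich Mathematik
der Universit\"at Essen \textbf{20}, 1993.

\bibitem[RSV20]{RSV20} {\sc N. Rizo, A. A. Schaeffer Fry and C. Vallejo},
Galois action on the principal block and cyclic Sylow subgroups,
\emph{Algebra Number Theory} \textbf{14} (2020), 1953--1979.

\bibitem[SF73]{SF73} {\sc W. A. Simpson and J. S. Frame}, The character tables
for $\SL(3,q)$, $\operatorname{SU}(3,q^2)$, $\PSL(3,q)$, $\PSU(3,q^2)$,
\emph{Canad. J. Math.} \textbf{25} (1973), 486--494.

\bibitem[Ste65]{Ste65} {\sc R. Steinberg}, Regular elements of semisimple
algebraic groups, \emph{Publ. Math. IH\'ES} \textbf{25} (1965), 49--80.

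\bibitem[Tay18]{Tay18} {\sc J. Taylor}, Action of automorphisms on irreducible
characters of symplectic groups, \emph{J. Algebra} \textbf{505} (2018),
211--246.

\bibitem[War66]{War66} {\sc H. N. Ward}, On Ree's series of simple groups,
\emph{Trans. Amer. Math. Soc.} \textbf{121} (1966), 62--89.

\bibitem[Wil98]{Wil98} {\sc R. A. Wilson}, The McKay conjecture is true for the
sporadic simple groups, \emph{J. Algebra} \textbf{207} (1998), 294--305.

\end{thebibliography}
\end{document}
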